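\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{para}[1]{\par\medskip\refstepcounter{lemma}\noindent\textbf{\thelemma. #1}\ }{\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathbf T}
\newcommand{\St}{\mathbf S}
\newcommand{\XX}{\mathbf X}
\newcommand{\BB}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\title[No volume-preserving aromatic methods]{Groupoids of trees and the non-existence of volume-preserving aromatic methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
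We prove that no consistent aromatic B-series method using finitely many evaluations of the vector field and its derivatives preserves volume for all divergence-free fields. The method may be implicit and may use arbitrary power series in these data, such as matrix exponentials and determinants. The obstruction is found by cutting trees at a marked vertex. We also show that in each fixed dimension finitely many evaluations do suffice, once affine equivariance is given up.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the numerical integration of equations $\dot y=f(y)$ with $\Div f=0$. Their flows preserve volume, and one would like an integrator that does the same and that, like a Runge--Kutta method, makes no reference to coordinates or dimension. We show that no such integrator can be built from finitely many values of $f$ and its derivatives. The combinatorial input comes from the work of G\'alvez-Carrillo, Kock and Tonks \cite{GKT} on Fa\`a di Bruno formulae: a tree with a cut is a tree together with a forest, and if this is stated for groupoids, the forests can be summed without computing any symmetry factor.

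The problem has a history of negative results. Feng and Shang \cite{FS} showed that Runge--Kutta methods fail already on linear systems in dimension three. They also constructed volume-preserving methods, as did Quispel \cite{Q}, but these use a coordinate system and integrals of the components of $f$. Chartier and Murua \cite{CM} and Iserles, Quispel and Tse \cite{IQT} proved that the exact flow is the only consistent B-series that preserves volume. Their proofs involve graphs with a cycle, now called \emph{aromas}, which encode scalars such as $\tr (Df)^2$. Munthe-Kaas and Verdier \cite{MKV} showed that local affine equivariant methods expand in \emph{aromatic B-series}, in which trees are multiplied by aromas, and asked whether this larger class contains a volume-preserving method.

At the level of formal series the question is well understood, through the work of Bogfjellmo \cite{Bo}, of Laurent, McLachlan, Munthe-Kaas and Verdier \cite{LMMV}, and of Dotsenko and Laubie \cite{DL}. There are many volume-preserving aromatic series, the exact flow among them. The issue is whether any of them is the expansion of a numerical method. The strongest result known to us is in \cite{LMMV}: aromatic Runge--Kutta methods cannot preserve volume. It comes from the behaviour on linear systems, and so says nothing about methods that are exact on linear systems, such as exponential Rosenbrock methods \cite{HOS} with aromatic corrections.

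Our main theorem (\ref{main}) gives a negative answer for all methods with finitely many stages and derivatives of bounded order. No restriction is placed on the aromatic series by which these data are combined.

The proof runs as follows. The series of a method is a sum over a groupoid of decorated trees, and its derivative with respect to $f$ is a sum over such trees with a marked vertex. Cutting at the mark gives an equivalence
\begin{equation}\label{intro1}
\TT^{\bullet}\ \simeq\ \sum_l \St^{\,l}\times\widetilde{\TT_l},
\end{equation}
where $\widetilde{\TT_l}$ consists of the forests that describe the $l$th stage, and where in $\St^{\,l}$ the marked vertex has boundedly many children. Summing over the forests shows that the derivative is a finite sum of differential operators, one at each stage. We fix a stage whose operator is non-zero. Let $M$ be its principal symbol, suitably normalised, and let $K$ be the symbol of the same degree describing how that stage depends on $f$. Testing volume preservation on three linear systems coupled in a cycle gives
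\begin{equation}\label{intro2}
\tr\prod_{a=1}^3K(\xi_a)E_a=\tr\prod_{a=1}^3(K-M)(\xi_a)E_a
\qquad(\xi_1+\xi_2+\xi_3=0)
\end{equation}
for all matrices $E_a$. Aromas do not appear here, because they contribute only a divergence. The identity forces $M=0$, a contradiction. Test fields modelled on cycles go back to \cite{CM,IQT}, and integration by parts for aromatic series is central in \cite{LMMV}. The new step is to apply these to the principal symbol at a single stage.

Finiteness alone is not the obstacle. In every dimension we give a volume-preserving method that needs no integrals, only finitely many values of $f$ and its derivatives (Theorem \ref{positive}). It is not affine equivariant. Two cases lie outside our results: methods that use exact integrals of $f$, and equivariant methods whose number of stages or derivatives grows with the dimension.

\medskip\noindent\textbf{Outline of the paper.}
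Section \ref{s:mid} is motivational, and Section \ref{s:main} contains the definitions and statements. Section \ref{s:grpd} recalls sums over groupoids, and Section \ref{s:trees} establishes \eqref{intro1}. Section \ref{s:symb} introduces test fields and symbols, which are computed for chains of linear systems in Section \ref{s:chain}. In Section \ref{s:proof} we close the chain to a cycle and prove the main theorem. Section \ref{s:ex} gives examples and the non-equivariant method.

\section{The midpoint rule revisited}\label{s:mid}

\begin{para}{A cubic term.}
The implicit midpoint rule is $Y=y+\frac h2f(Y)$, $\Phi(y)=y+hf(Y)$. With $A=Df(Y)$ we have
\[
\log\det D\Phi=\log\frac{\det(I+\frac h2A)}{\det(I-\frac h2A)}
=h\tr A+\frac{h^3}{12}\tr A^3+\cdots .
\]
The quadratic terms of the two determinants cancel. If $\tr A=0$, the remaining terms vanish in dimension two, but from dimension three on the cubic term survives.
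\end{para}

\begin{para}{Moving the cubic term.}
Let $\varphi_1(z)=(e^z-1)/z$. The exponential Rosenbrock--Euler method
\begin{equation}\label{rosen}
\Phi(y)=y+h\,\varphi_1\bigl(hDf(y)\bigr)f(y)
\end{equation}
is exact on linear systems, so the term $\tr A^3$ has gone. But the method now uses $Df$, so its Jacobian involves $D^2f$, and a cubic term in $D^2f$ appears (see \ref{ex:rosen}). We shall see that this always happens: the highest derivative on which a method depends leaves a cubic term that aromas cannot cancel.
\end{para}

\section{Aromatic methods, and the Main Theorem}\label{s:main}

\begin{para}{Aromatic trees.}
An \emph{aromatic tree} is a finite set $\tau$ of vertices with a chosen root and a map assigning a parent in $\tau$ to every other vertex. The component of the root is a rooted tree. The other components, the \emph{aromas}, are cycles with trees attached. For a vector field $f$ on $\R^d$ the \emph{elementary differential} is the vector field with components
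\begin{equation}\label{F}
F_f(\tau)^i=\sum_{\substack{\iota:\tau\to\{1,\dots,d\}\\ \iota(\mathrm{root})=i}}\ \prod_{p\in\tau}
\Bigl(\prod_{q\text{ child of }p}\partial_{\iota(q)}\Bigr)f^{\iota(p)} .
\end{equation}
Each aroma contributes a scalar factor. An \emph{aromatic B-series} is a formal series
\[
V_f(y)=y+\sum_\tau\frac{v(\tau)}{|\Aut\tau|}\,h^{|\tau|}F_f(\tau)(y),
\]
summed over isomorphism classes, with real coefficients $v(\tau)$. Its \emph{tree part} is the ordinary B-series obtained by deleting all terms with an aroma.
\end{para}

\begin{para}{Aromatic methods.}
Fix $s\ge1$ and $k\ge0$. An \emph{operation} is an aromatic tree $\tau$ in which no vertex has more than $k$ children, together with a colouring $c:\tau\to\{1,\dots,s\}$. We define $F_f(\tau)(Y_1,\dots,Y_s)$ by \eqref{F}, evaluating the factor of $p$ at $Y_{c(p)}$. An \emph{aromatic method of type $(s,k)$} is an arbitrary family of real numbers $a_j(\tau)$, for $0\le j\le s$ and $\tau$ an isomorphism class of operations. Its equations are
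\begin{equation}\label{method}
Y_j=y+\sum_\tau\frac{a_j(\tau)}{|\Aut\tau|}\,h^{|\tau|}F_f(\tau)(Y_1,\dots,Y_s),\qquad 0\le j\le s.
\end{equation}
For polynomial $f$ they have a unique solution with components in $\R[y][[h]]$. We call $Y_1,\dots,Y_s$ the \emph{stages} and $\Phi_f=Y_0$ the \emph{output}. All of them are aromatic B-series (Proposition \ref{green}).

The method is \emph{consistent} if $\Phi_f=y+hf+O(h^2)$. It \emph{preserves volume} if $\det D\Phi_f=1$ for all divergence-free polynomial fields $f$ in all dimensions. If an actual integrator preserves volume for small $h$, then so does its Taylor series, so it is enough to work formally.

The sums in \eqref{method} may be infinite. The definition therefore includes explicit and implicit Runge--Kutta, multiderivative, Rosenbrock and exponential Rosenbrock methods. It includes the exact flow of a Taylor polynomial of $f$. The coefficients of any of these may be replaced by power series in aromas formed from derivatives of bounded order at the stages.
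\end{para}

\begin{thm}\label{main}
For all $s$ and $k$, no consistent aromatic method of type $(s,k)$ preserves volume.
\end{thm}

It does not help to let the coefficients depend on the dimension, and volume cannot even be preserved to arbitrarily high order.

\begin{cor}\label{uniform}
For all $s$ and $k$ there are $d_0$ and $N$ with the following property. If $d\ge d_0$, no consistent aromatic method of type $(s,k)$ satisfies $\det D\Phi_f=1+O(h^N)$ for all divergence-free polynomial fields on $\R^d$.
\end{cor}

Outside the aromatic class the situation is different.

\begin{thm}\label{positive}
For each $d\ge2$ there is a consistent one-step method on $\R^d$ that preserves volume for every smooth divergence-free $f$, and that uses only the values of $f$ and its derivatives of order at most $d-2$ at $d$ implicitly defined stages.
\end{thm}

\section{Groupoids}\label{s:grpd}

\begin{para}{Sums.}
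We use groupoid cardinality \cite{BD} in the form developed in \cite[\S\S3, 6]{GKT}. Let $\XX$ be a groupoid with finite automorphism groups, and let $w$ be a weight on its isomorphism classes. Put
\[
\int^{t\in\XX}w(t)=\sum_{[t]}\frac{w(t)}{|\Aut t|}.
\]
In our applications only finitely many classes contribute to each power of $h$. These sums are invariant under equivalence. For a functor $\XX\to\BB$ with homotopy fibres $\XX_b$ they satisfy
\begin{equation}\label{fubini}
\int^{t\in\XX}w(t)=\int^{b\in\BB}\int^{t\in\XX_b}w(t).
\end{equation}
\end{para}

\begin{para}{Families.}
Let $\widetilde\XX$ be the groupoid of finite families of objects of $\XX$. Its homotopy fibre over an $n$-element index set is $\XX^n$, and that set has $n!$ automorphisms. Suppose that $w$ is vector-valued and $O(h)$, and put $Y=y+\int^{t\in\XX}w(t)$. Then \eqref{fubini} and Taylor's formula give, for every polynomial $\psi$,
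\begin{equation}\label{taylor}
\int^{(t_1,\dots,t_n)\in\widetilde\XX}\psi^{(n)}(y)\bigl(w(t_1),\dots,w(t_n)\bigr)=\psi(Y).
\end{equation}
This is the mechanism that produces the powers of the Green function in the Fa\`a di Bruno formula of \cite{GKT}.
\end{para}

\section{Trees, trunks and forests}\label{s:trees}

From now on we fix a consistent aromatic method of type $(s,k)$.

\begin{para}{The trees of a method.}
A \emph{$P$-tree of colour $j$}, for $0\le j\le s$, is defined recursively. It consists of an operation $\tau$ and, for each vertex $p$ of $\tau$, a finite and possibly empty family of $P$-trees of colour $c(p)$. These are decorated trees in the sense of \cite[\S4]{GKT}, for the polynomial functor $P$ whose operations are ours with a finite set of inputs at each vertex.

The weight $a(t)$ of a $P$-tree $t$ of colour $j$ is $a_j(\tau)$ times the weights of all members of the families. Its underlying aromatic tree is formed by making the root of each member of the family at $p$ a child of $p$. We use this aromatic tree to define $|t|$ and $F_f(t)$.
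\end{para}

\begin{prop}\label{green}
The solution of \eqref{method} is
\[
Y_j=y+\int^{t}a(t)\,h^{|t|}F_f(t)(y),
\]
the sum being over the groupoid of $P$-trees of colour $j$.
\end{prop}

\begin{proof}
Define the $Y_j$ by this formula, and apply \eqref{fubini} to the functor sending $t$ to its bottom operation $\tau$. The fibre is the product, over $p\in\tau$, of the groupoids of families of $P$-trees of colour $c(p)$. By \eqref{taylor}, summing over the family at $p$ moves the factor of $p$ from $y$ to $Y_{c(p)}$. This gives \eqref{method}.
\end{proof}

Let $\TT_j$ be the groupoid of $P$-trees of colour $j$ without aromas. The sum over $\TT_j$ is the tree part of $Y_j$. So the tree parts solve the equations obtained from \eqref{method} by deleting all operations with aromas. We write $T$ for the tree part of $\Phi$, and $X_1,\dots,X_\nu$ for the \emph{distinct} B-series among the tree parts of $Y_1,\dots,Y_s$.

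\begin{para}{Trunks and stumps.}
A \emph{trunk} $W$ is a rooted tree in which one childless vertex is replaced by an open leaf. The leaf carries an index but no factor $f$. Formula \eqref{F} then defines a matrix $F_f(W)$, with rows indexed by the root and columns by the leaf. The trunk consisting of the leaf alone gives the identity matrix. For a forest $\omega$ we write $\#\omega$ for its number of trees, $|\omega|$ for its number of vertices, and $F_f(\omega)$ for the list of the elementary differentials of its trees.

Let $\TT_j^\bullet$ be the groupoid of objects of $\TT_j$ with a marked vertex $p$. This vertex lies in one of the constituent operations, so it has a colour $l$ and carries a family of $P$-trees of colour $l$. A \emph{stump} is a marked tree for which this family is empty. Let $\St_j^{\,l}$ be the groupoid of stumps in $\TT_j^\bullet$ whose marked vertex has colour $l$.

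The underlying tree of a stump consists of a trunk $W$, the vertex $p$ inserted at its leaf, and a forest $\omega$ of branches at $p$. All children of $p$ lie in the same operation as $p$, so $\#\omega\le k$.
\end{para}

\begin{lemma}\label{cut}
There is a weight-preserving equivalence of groupoids
\[
\TT_j^\bullet\simeq\sum_{l=1}^s\St_j^{\,l}\times\widetilde{\TT_l}.
\]
\end{lemma}

\begin{proof}
Send a marked tree to the pair consisting of the stump left by removing the family at $p$, and that family. Grafting the family back is an inverse. An isomorphism of marked trees preserves $p$, so it amounts to an isomorphism of stumps and an isomorphism of families.
\end{proof}

For a B-series $V$, let $\delta V_f[\phi]$ be the derivative of $V_{f+\eps\phi}$ with respect to $\eps$ at $0$.

\begin{prop}\label{variation}
For each $V\in\{T,X_1,\dots,X_\nu\}$ there are real numbers $\ell^V_l(W,\omega)$, zero for $\#\omega>k$, such that for all polynomial $f$ and $\phi$ in all dimensions
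\[
\delta V_f[\phi]=\sum_{l=1}^\nu\sum_{W,\omega}\ell^V_l(W,\omega)\,h^{|W|+|\omega|+1}
F_f(W)\,\phi^{(\#\omega)}(X_{l,f})\bigl(F_f(\omega)\bigr).
\]
Here $F_f(W)$ and $F_f(\omega)$ are evaluated at $y$.
\end{prop}

\begin{proof}
Let $V$ be the tree part of $Y_j$. By the Leibniz rule and \eqref{fubini}, $\delta V_f[\phi]$ is the sum over $\TT_j^\bullet$ of the elementary differentials with $\phi$ in place of $f$ at the marked vertex. Apply Lemma \ref{cut}, and sum over the families by \eqref{taylor}. This moves the derivative of $\phi$ from $y$ to the tree part of the stage given by the colour of the marked vertex. Finally, collect the stumps with the same trunk and forest, and the stages with the same tree part.
\end{proof}

\begin{para}{Choice of a stage.}\label{choice}
Fix numbers $\ell$ as in the proposition. Consistency gives $\delta T_f[\phi]=h\phi+O(h^2)$, so there is an index $j$ for which the $\ell^T_j(W,\omega)$ are not all zero. We keep this $j$ until the end of Section \ref{s:proof}. Let $\ord V$ be the largest $\#\omega$ with $\ell^V_j(W,\omega)\ne0$, or $-\infty$ if there is none, and put
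\[
\kappa=\ord T\ge0,\qquad \kappa'=\ord X_j .
\]
For a polynomial field $g$ on $\R^m$, with variable $x$, and for $r\ge0$, define
\[
S^V_r(\xi)=\sum_{W,\ \#\omega=r}\ell_j^V(W,\omega)\,h^{|W|+|\omega|+1}F_g(W)\prod_{t\in\omega}\bigl(\xi\cdot F_g(t)\bigr).
\]
This is a matrix of homogeneous polynomials of degree $r$ in $\xi=(\xi^1,\dots,\xi^m)$, with coefficients in the ring $\RR=\R[x][[h]]$.
\end{para}

\section{Test fields and symbols}\label{s:symb}

Call a polynomial field $g$ \emph{triangular} if each $g^i$ depends only on $x_1,\dots,x_{i-1}$. Then $Dg$ and its derivatives are strictly lower triangular, so $\Div g=0$ and all aromas vanish. Each $F_g(t)$ is again triangular, so $DV_g$ is unipotent lower triangular for every B-series $V$.

\begin{lemma}\label{detect}
There is a triangular field $g$ such that $X_{1,g},\dots,X_{\nu,g}$ are distinct, $S^T_\kappa\ne0$, and $S^{X_j}_{\kappa'}\ne0$ in case $\kappa'\ge0$.
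\end{lemma}

\begin{proof}
Each requirement is inherited by a direct product of fields from any one factor, so we may treat them separately. We use the classical fields of Butcher \cite{Bu}. For a rooted tree $\tau$, define $g$ on $\R^\tau$ by $g^p=\prod_{q\text{ child of }p}x_q$. It is triangular if children are listed before parents.

At $x=0$ a term of \eqref{F} is non-zero exactly when $\iota$ maps the children of each vertex bijectively to the children of its image. Hence $F_g(t)^p(0)$ is the number of isomorphisms from $t$ to the subtree of $\tau$ rooted at $p$. In particular, two B-series whose coefficients differ at $\tau$ differ on $g$.

Now suppose $\ell^V_j(W_0,\omega_0)\ne0$ and $\#\omega_0=r$. Let $\tau$ be obtained by inserting at the leaf of $W_0$ a vertex $p$ with branches $\omega_0$. The $(\mathrm{root},p)$ entry of $F_g(W)(0)$ counts the isomorphisms $W\to W_0$. If $\#\omega=r$, the coefficient of $\prod_{q\text{ child of }p}\xi^q$ in $\prod_{t\in\omega}(\xi\cdot F_g(t)(0))$ counts the isomorphisms $\omega\to\omega_0$. So exactly one term contributes to the corresponding coefficient of $S_r^V$, and $S^V_r\neq0$.
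\end{proof}

Fix such a field $g$ on $\R^m$. We abbreviate $X_{l,g}$ to $X_l$, and put
\[
G=T_g,\qquad J=DX_j,\qquad L=S^T_\kappa,\qquad K=S^{X_j}_\kappa .
\]
Thus $\det DG=\det J=1$ and $L\ne0$. Let $\KK$ be the fraction field of $\RR$.

\begin{para}{Finite expressions.}
Let $\beta_1,\dots,\beta_n$ stand for arbitrary real polynomials on $\R^m$. A \emph{finite expression} is a finite sum
\begin{equation}\label{finite}
e=\sum C_{l_1\cdots l_n}^{\alpha_1\cdots\alpha_n}\prod_{a=1}^n(\partial^{\alpha_a}\beta_a)(X_{l_a}),
\end{equation}
whose coefficients are independent of the $\beta_a$ and lie in $\RR$, or are vectors or matrices over $\RR$.

The coefficients are determined by the values of $e$. Indeed, if $e$ vanishes for all real polynomials $\beta_a$, then by multilinearity it vanishes for all polynomials with coefficients in $\KK$. By Hermite interpolation, finitely many derivatives of such a polynomial can be prescribed freely at the distinct points $X_1,\dots,X_\nu$ of $\KK^m$.

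We may therefore define the \emph{symbol} of $e$ at our chosen stage:
\[
\sigma(e)=\sum C_{j\cdots j}^{\alpha_1\cdots\alpha_n}\,\xi_1^{\alpha_1}\cdots\xi_n^{\alpha_n}.
\]
It is a polynomial in $n$ vector variables $\xi_a$. Symbols are multiplicative for expressions in disjoint sets of functions.
\end{para}

\begin{lemma}\label{multi}
Let $f=f_0+\sum_{a=1}^n\eps_a\phi_a$, where $\eps_a^2=0$, and let $Y_l^0$ be the stages of an aromatic method for $f_0$. The coefficient of $\eps_1\cdots\eps_n$ in the output, or in a stage, is a finite sum of terms
\[
C\prod_{a=1}^n(\partial^{\alpha_a}\phi_a^{i_a})(Y^0_{l_a}),
\]
with $C$ a vector over $\R[y][[h]]$ that is independent of the $\phi_a$.
\end{lemma}

\begin{proof}
For $S\subseteq\{1,\dots,n\}$ let $Y_l^S$ be the coefficient of $\prod_{a\in S}\eps_a$ in $Y_l$. The right-hand sides of \eqref{method} are series in $h$ whose coefficients are polynomials in the finitely many quantities $\partial^\alpha f^i(Y_l)$, $|\alpha|\le k$. Their Taylor expansion about $f_0$ and $Y^0$ is finite, since the $\eps_a$ are nilpotent. For $S\ne\emptyset$ it gives
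\[
Y_i^S=\sum_l H_{il}Y_l^S+\rho_i^S,
\]
where $H=O(h)$ is independent of the $\phi_a$. The term $\rho_i^S$ is a finite sum, with coefficients independent of the $\phi_a$, of products of derivatives of the $\phi_a$ at the $Y_l^0$ and components of $Y_l^{S'}$ with $\emptyset\neq S'\subsetneq S$. Each $a\in S$ occurs once in each product. Invert $I-H$ and use induction on $S$.
\end{proof}

We shall twice use Piola's identity. If $Q$ is a map with $\det DQ=1$, then the columns of $DQ^{-1}=(DQ)^{-1}$ are divergence-free, so that
\begin{equation}\label{piola}
\tr(DQ^{-1}Du)=\Div(DQ^{-1}u)
\end{equation}
for every vector field $u$.

\begin{lemma}\label{div}
Let $e=\Div e'$, where $e'$ is a vector-valued finite expression in $\beta_1,\beta_2,\beta_3$. If $\sigma(e)$ has total degree at most $N$, then its homogeneous part of degree $N$ vanishes on $\xi_1+\xi_2+\xi_3=0$.
\end{lemma}

\begin{proof}
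Put $\eta=\xi_1+\xi_2+\xi_3$ and $w=J\sigma(e')$. Differentiating \eqref{finite} does not change the points at which the $\beta_a$ are evaluated, so the chain rule gives
\[
\sigma(e)=\Div\sigma(e')+\eta\cdot J\sigma(e').
\]
Let $D_i=\sum_r(J^{-1})_{ri}\partial_r$. These derivations of $\RR$ are the partial derivatives in the coordinates $X_j$, so they commute. By \eqref{piola},
\[
\sigma(e)=\sum_i(D_i+\eta^i)w_i .
\]
Use $\xi_1,\xi_2,\eta$ as variables, and define an additive map $\pi$ by $\pi(C\eta^\alpha)=(-D)^\alpha C$ for $C\in\RR[\xi_1,\xi_2]$. It annihilates the image of each $D_i+\eta^i$, so $\pi\sigma(e)=0$. In a term $C\eta^\alpha$ of $\sigma(e)$ with $\alpha\ne0$, the coefficient $C$ has degree less than $N$. So the part of $\pi\sigma(e)$ of degree $N$ is the part of $\sigma(e)$ of degree $N$, restricted to $\eta=0$.
\end{proof}

\section{Chains}\label{s:chain}

\begin{para}{Linear extensions.}\label{linear}
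Consider a field $f(x,z)=(g(x),\BB(x)z)$, where $\BB$ is a square polynomial matrix. In a non-zero term of \eqref{F}, a vertex with an $x$-index has only children with $x$-indices, and a vertex with a $z$-index has at most one child with a $z$-index. So for a rooted tree $t$, the vertices with $z$-indices, if there are any, form a path from the root to some vertex $q$. It follows that the $x$-component of $F_f(t)$ is $F_g(t)$, and that its $z$-component is
\begin{equation}\label{path}
\sum_{q\in t}\ \prod_{p\in[\mathrm{root},q]}\BB^{(\#\omega_p)}(x)\bigl(F_g(\omega_p)\bigr)\;z .
\end{equation}
The product is taken in order from the root, and $\omega_p$ is the forest of those branches at $p$ that do not contain $q$. When $\BB=Dg$, the matrix in \eqref{path} is $DF_g(t)$.

Let $V$ be a B-series and let $B_1,\dots,B_n$ be polynomial $m\times m$ matrices. Expand $DV_g$ by \eqref{path}, and replace $Dg$ by $B_1,\dots,B_n$ at $n$ vertices of the path, in this order from the root, in all possible ways. Call the resulting matrix $V[B_1,\dots,B_n]$. For $n=0$ it is $DV_g$. Equivalently, take the \emph{chain}
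\begin{equation}\label{chain}
\dot x=g(x),\qquad \dot z_{a-1}=Dg\,z_{a-1}+B_az_a\quad(1\le a\le n),\qquad \dot z_n=Dg\,z_n .
\end{equation}
Then $V[B_1,\dots,B_n]$ is the coefficient of $z_n$ in the $z_0$-component of $V$ applied to this field.
\end{para}

In what follows $B_a=\beta_aE_a$, where the $E_a$ are constant real matrices.

\begin{lemma}\label{step}
Let $V\in\{T,X_j\}$ and $n\ge1$.
\begin{enumerate}
\item $V[B_1,\dots,B_n]$ is a finite expression in $\beta_1,\dots,\beta_n$.
\item Its symbol has degree at most $\ord V$ in each $\xi_a$.
\item If $r\ge\max(0,\ord V)$, the part of the symbol of degree $r$ in $\xi_1$ is
\[
S_r^V(\xi_1)\,E_1\,\sigma\bigl(X_j[B_2,\dots,B_n]\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_a$ be the field whose only non-zero component is $\beta_a(x)E_az_a$, in position $z_{a-1}$. Let $f_0$ be the chain with all $B_a=0$. The $x$-components of the stages for $f_0$ are among the $X_l$. So (1) follows from Lemma \ref{multi}, applied to the method with its aromas deleted.

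For (2), fix $a$, and let $f$ be the chain with $B_a$ replaced by $0$. Then $V[B_1,\dots,B_n]$ is the coefficient of $z_n$ in the $z_0$-component of $\delta V_f[\phi_a]$. Apply Proposition \ref{variation}. The $x$-component of $X_{l,f}$ is $X_l$, so only the terms with $l=j$ evaluate $\beta_a$ at $X_j$. These terms involve derivatives of $\beta_a$ of order at most $\#\omega\le\ord V$. This holds for every choice of the other functions $\beta_b$, so (2) follows from the uniqueness of coefficients in \eqref{finite}.

For (3), take $a=1$ in this argument. A derivative of $\beta_1$ of order $r$ at $X_j$ arises only when $l=j$, $\#\omega=r$, and all $r$ derivatives of $\phi_1$ are taken in $x$-directions. The $x$-components of $F_f(\omega)$ are $F_g(\omega)$. The block of $F_f(W)$ from $z_0$ to $z_0$ is $F_g(W)$, because every vertex on the path to the leaf has a $z_0$-index and every side branch has $x$-indices. The terms in question are therefore
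\[
\sum_{W,\ \#\omega=r}\ell_j^V(W,\omega)\,h^{|W|+|\omega|+1}F_g(W)\;\beta_1^{(r)}(X_j)\bigl(F_g(\omega)\bigr)\;E_1Z,
\]
where $Z$ is the $z_1$-component of $X_{j,f}$. The coefficient of $z_n$ in $Z$ is $X_j[B_2,\dots,B_n]$. Taking symbols gives (3).
\end{proof}

The next proposition shows in particular that the stage cannot depend on higher derivatives at $X_j$ than the output does.

\begin{prop}\label{top}
We have $\kappa'\le\kappa$. For $n\ge1$ the symbol of $T[B_1,\dots,B_n]$ has total degree at most $n\kappa$, and its part of degree $n\kappa$ is
\[
L(\xi_1)E_1\,K(\xi_2)E_2\cdots K(\xi_n)E_n\,J .
\]
\end{prop}

\begin{proof}
Suppose $\kappa'>\kappa$. By two applications of Lemma \ref{step}(3), the part of bidegree $(\kappa,\kappa')$ of $\sigma(T[B_1,B_2])$ is
\[
L(\xi_1)E_1\,S^{X_j}_{\kappa'}(\xi_2)E_2\,J .
\]
Both $L$ and $S^{X_j}_{\kappa'}$ are non-zero, so this is non-zero for $E_2=I$ and a suitable matrix unit $E_1$. That contradicts Lemma \ref{step}(2), and so $\kappa'\le\kappa$.

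By Lemma \ref{step}(2), the part of total degree $n\kappa$ is the part of degree $\kappa$ in each $\xi_a$. To compute it, apply Lemma \ref{step}(3) with $r=\kappa$, first to $T$ and then $n-1$ times to $X_j$.
\end{proof}

\section{The cubic obstruction}\label{s:proof}

\begin{para}{Closing the chain.}
Read indices in $\Z/3$, and let $f=(g(x),\BB(x)z)$ be the field
\begin{equation}\label{cycle}
\dot x=g(x),\qquad \dot z_{a-1}=Dg\,z_{a-1}+\eps_aB_az_a\qquad(a=1,2,3).
\end{equation}
It is divergence-free for all real $\eps_a$. Each coefficient of $h$ in $\det D\Phi_f$ is a polynomial in the $\eps_a$. So if the method preserves volume, then $\det D\Phi_f=1$ also modulo $\eps_1^2,\eps_2^2,\eps_3^2$. We work modulo these squares, and put $\eps=\eps_1\eps_2\eps_3$.

Write $\langle a,\dots,b\rangle=DG^{-1}T[B_a,\dots,B_b]$, and define
\begin{equation}\label{Pi}
\Pi=\sum_{a}\tr\langle a,a+1,a+2\rangle-\sum_a\tr\bigl(\langle a,a+1\rangle\langle a+2\rangle\bigr)+\tr\bigl(\langle1\rangle\langle2\rangle\langle3\rangle\bigr).
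\end{equation}
There is one term for each way of cutting the cycle into arcs. By Lemma \ref{step}(1), $\Pi$ is a finite expression in $\beta_1,\beta_2,\beta_3$.
\end{para}

\begin{lemma}\label{isdiv}
If the method preserves volume, then $\Pi$ is the divergence of a finite expression.
\end{lemma}

\begin{proof}
By \ref{linear}, $T_f=(G(x),R(x)z)$, where $R$ is a $3\times3$ block matrix with blocks
\begin{align*}
R_{a-1,a-1}&=DG+\eps\,T[B_a,B_{a+1},B_{a+2}],\\
R_{a-1,a}&=\eps_aT[B_a],\\
R_{a-1,a+1}&=\eps_a\eps_{a+1}T[B_a,B_{a+1}].
\end{align*}
Write $R=(I_3\otimes DG)(I+U)$. Then $U^4=0$ and
\[
\log\det R=\tr U-\tfrac12\tr U^2+\tfrac13\tr U^3=\eps\,\Pi .
\]

Next we evaluate the aromas on $f$. By \ref{linear}, the indices on the cycle of an aroma are either all $x$-indices or all $z$-indices. In the first case we get the trace of a product of strictly triangular matrices, which is zero. In the second case all side branches have $x$-indices, and we get the trace of a product of $x$-derivatives of $\BB$. A closed walk through the blocks either stays in one diagonal block, where the trace is again zero, or uses all three off-diagonal blocks. So every aroma is $\eps$ times a function of $x$.

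Modulo the $\eps_a$, a rooted tree $t$ has $F_f(t)=\bigl(F_g(t),(I_3\otimes DF_g(t))z\bigr)$. Since $\Phi$ is an aromatic B-series with tree part $T$, we obtain
\[
\Phi_f=\bigl(G(x)+\eps u(x),\ (R(x)+\eps N(x))z\bigr),
\]
where $N$ is block diagonal with strictly lower triangular blocks. Apply Lemma \ref{multi} to the full method, with $f_0$ the field \eqref{cycle} at $\eps_a=0$. This field is triangular, so its aromas vanish and the $x$-components of its stages are among the $X_l$. Hence $u$ is a finite expression.

The matrix $D\Phi_f$ is block triangular. Also $\tr\bigl((I_3\otimes DG)^{-1}N\bigr)=0$, because the matrix inside the trace is strictly triangular. Therefore
\[
1=\det(DG+\eps Du)\det(R+\eps N)=1+\eps\bigl(\tr(DG^{-1}Du)+\Pi\bigr).
\]
By \eqref{piola}, $\Pi=-\Div(DG^{-1}u)$.
\end{proof}

\begin{lemma}\label{cube}
Let $p,q\in\KK[\xi]$. If $p(\xi_1)p(\xi_2)p(\xi_3)=q(\xi_1)q(\xi_2)q(\xi_3)$ on $\xi_1+\xi_2+\xi_3=0$, then $p=q$.
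\end{lemma}

\begin{proof}
If $q=0$ then $p=0$. Otherwise $c=p/q$ satisfies
\[
c(\xi_1)\,c(\xi_2)\,c(-\xi_1-\xi_2)=1 .
\]
Let $\rho\in\KK[\xi]$ be irreducible. Then $\rho(\xi_1)$ is irreducible in $\KK[\xi_1,\xi_2]$, and it divides no non-zero polynomial in $\xi_2$ alone or in $\xi_1+\xi_2$ alone. So $\rho$ has exponent zero in $c$. Thus $c\in\KK$ and $c^3=1$. Finally $\KK\subset\R(x)((h))$, a field in which $-3$ is not a square, so $c=1$.
\end{proof}

\begin{para}{Proof of Theorem \ref{main}.}
Suppose that the method preserves volume, and put $M=J\,DG^{-1}L$. Since $L\ne0$ and $J$ is invertible, $M\ne0$.

By Proposition \ref{top}, $\sigma(\Pi)$ has total degree at most $3\kappa$. To find its part of degree $3\kappa$, insert the formula of that proposition into \eqref{Pi}. Inside the trace, the factor $J$ at the end of each arc combines with the factor $DG^{-1}L$ at the start of the next to give $M$. So each term is the trace of a cyclic product with $M(\xi_a)E_a$ at the positions where an arc starts, and $K(\xi_a)E_a$ at the others. The sign is $(-1)^{r-1}$ if there are $r$ arcs. The sum is
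\[
\tr\prod_{a=1}^3K(\xi_a)E_a-\tr\prod_{a=1}^3(K-M)(\xi_a)E_a .
\]
By Lemmas \ref{isdiv} and \ref{div}, this vanishes on $\xi_1+\xi_2+\xi_3=0$, which is \eqref{intro2}.

Let all three $E_a$ be the matrix unit with a $1$ in position $(i',i)$. The identity then becomes the hypothesis of Lemma \ref{cube} for the $(i,i')$ entries of $K$ and $K-M$. These entries are therefore equal for all $i,i'$, so $M=0$. This is a contradiction. \qed
\end{para}

\begin{para}{Proof of Corollary \ref{uniform}.}
The proof above remains valid when $\R$ is replaced by any ordered field. It uses only that the characteristic is zero and that $-3$ is not a square.

Regard the $a_i(\tau)$ as unknowns. Consistency is a linear equation in them. The coefficient of $h^n$ in $\det D\Phi_f$ depends polynomially on finitely many unknowns and on a finite jet of $f$. So, for given $d$ and $n\ge1$, its vanishing for all divergence-free fields in dimension $d$ is equivalent to finitely many polynomial equations with rational coefficients. Extending fields by zero components shows that a solution for dimension $d$ is also a solution for all smaller dimensions.

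If the corollary failed for some $s$ and $k$, every finite set of these equations would have a real solution. By the compactness theorem of first-order logic, they would then have a common solution in some ordered field. This contradicts Theorem \ref{main} over that field. \qed
\end{para}

\section{Examples}\label{s:ex}

\begin{para}{The midpoint rule.}
Here there is one stage, and $\kappa=0$. With $A=Dg(X_1)$ we have $J=(I-\frac h2A)^{-1}$, $K=\frac h2J$ and $L=hJ$. One finds
\[
K-M=-\tfrac h2\bigl(I+\tfrac h2A\bigr)^{-1}.
\]
The two sides of \eqref{intro2} come from the two determinants of Section \ref{s:mid}, and to leading order in $h$ they have opposite signs.
\end{para}

\begin{para}{The exponential Rosenbrock--Euler method.}\label{ex:rosen}
For \eqref{rosen} the only stage is $y$, so $K=0$. We have $\kappa=1$ and
\[
L(\xi)=\sum_{a,b\ge0}\frac{h^{a+b+2}}{(a+b+2)!}\,\bigl(\xi\cdot(Dg)^bg\bigr)\,(Dg)^a .
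\]
The field $g=1$ on the line already gives $L=h^2\xi/2\neq0$. The leading part of $\sigma(\Pi)$ is then $h^6\xi_1\xi_2\xi_3/8$, which does not vanish on $\xi_1+\xi_2+\xi_3=0$. In concrete terms, on the system $\dot x=1$, $\dot z=\BB(x)z$ the logarithm of the Jacobian determinant contains the term $\frac{h^6}{24}\tr(\BB')^3$. Aromatic corrections can cancel only total derivatives, and this term is not one.
\end{para}

\begin{para}{A twisted Euler step.}\label{twist}
We turn to Theorem \ref{positive}. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and let $v=v(x_1)$ be a vector field that depends only on $x_1$ and has first component zero. Suppose that $av+ce_1$ is divergence-free for some functions $a$ and $c$, that is,
\[
v\cdot\nabla a+\partial_1c=0 .
\]
Define a step $y\mapsto\Phi(y)$, for small $h$, through a stage $Y$ by
\begin{equation}\label{euler}
y=Y-h\,a(Y)\,v(Y_1),\qquad \Phi(y)=Y+h\,c(Y)\,e_1 .
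\end{equation}
This step is consistent with the field $av+ce_1$. As functions of $Y$, the two right-hand sides have Jacobian determinants $1-h\,v\cdot\nabla a$ and $1+h\,\partial_1c$. These are equal, so $\Phi$ preserves volume.

For $v=e_i$ this is the symplectic Euler method in the $(x_1,x_i)$-plane. Feng and Shang \cite{FS} split $f$ into planar pieces by integrating its components. If one piece is allowed a non-constant $v$, the integrals can be replaced by derivatives. This is an instance of Gromov's observation that underdetermined linear equations can often be solved by differential operators \cite[\S2.3.8]{Gr}.
\end{para}

\begin{para}{Proof of Theorem \ref{positive}.}
Write $t=x_1$, and put $q_i=t^{i-2}$ for $2\le i\le d$ and $v=\sum_{i\ge2}q_ie_i$. For $0\le r\le d-2$ let
\[
\psi_r=\sum_{l=0}^{r}\frac{(-t)^{r-l}}{l!\,(r-l)!}\,f^{l+2}.
\]
For a polynomial $q$ of degree at most $d-2$, Taylor's formula gives
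\[
\sum_{r\ge l}\frac{(-t)^{r-l}}{l!\,(r-l)!}\,q^{(r)}(t)=\frac{q^{(l)}(0)}{l!}.
\]
Taking $q=q_i$ shows that $f^i=\sum_r\psi_r\,q_i^{(r)}$. Now define
\begin{gather*}
a=\sum_{r=0}^{d-2}(-\partial_1)^r\psi_r,\qquad
H_i=\sum_{r=1}^{d-2}\sum_{l=0}^{r-1}\bigl((-\partial_1)^l\psi_r\bigr)\,q_i^{(r-1-l)},\\
c=f^1+\sum_{i\ge2}\partial_iH_i .
\end{gather*}
The inner sum in $\partial_1H_i$ telescopes, and we get $\partial_1H_i=f^i-aq_i$. Hence
\[
f=(av+ce_1)+\sum_{i=2}^d\bigl((\partial_1H_i)\,e_i-(\partial_iH_i)\,e_1\bigr).
\]
The last $d-1$ summands are divergence-free, and therefore so is the first. All $d$ summands have the form treated in \ref{twist}, and their coefficients involve only derivatives of $f$ of order at most $d-2$. The composite of the $d$ steps \eqref{euler} is the required method. \qed
\end{para}

\begin{para}{Dimension three.}
With $\psi=f^3-x_1f^2$, the construction gives $v=e_2+x_1e_3$ and
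\[
H_2=\psi,\qquad H_3=x_1\psi,\qquad a=f^2-\partial_1\psi,\qquad c=f^1+\partial_2\psi+x_1\partial_3\psi .
\]
Thus three scalar implicit equations, involving only $f$ and $Df$, give a volume-preserving step for every divergence-free field on $\R^3$. The construction works because $e_1$ and $v$ span a contact structure, and this choice of structure is what breaks affine equivariance. We do not know whether an equivariant method with finitely many evaluations exists in a fixed dimension $d\ge3$. By Corollary \ref{uniform}, the type $(s,k)$ of such aromatic methods could not stay bounded as $d$ grows.
\end{para}

\end{document}
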